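\documentclass[a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,enumitem,mathtools,hyperref}
\setlist[enumerate]{label=\textnormal{(\roman*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\RR{\mathbb{R}}
\newcommand\cA{\mathcal{A}}
\newcommand\cB{\mathcal{B}}
\newcommand\cC{\mathcal{C}}
\newcommand\cE{\mathcal{E}}
\newcommand\cL{\mathcal{L}}
\newcommand\cS{\mathcal{S}}
\newcommand\cT{\mathcal{T}}
\newcommand\WW{\mathbb{W}}
\newcommand\dd{\,\mathrm{d}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}

\title[Decay of Schr\"odinger maps in the energy space]
{Optimal decay and second order asymptotics for two dimensional
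Schr\"odinger maps in the energy space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that Schr\"odinger maps from $\RR^2$ to $\mathbb S^2$ with small energy obey the scale invariant estimate $\|\nabla\phi(t)\|_{L^\infty}\lesssim t^{-1}\|\nabla\phi_0\|_{\cA}$, where $\cA$ is a weighted $L^2$ space of Beurling type that scales like $L^1$. No regularity above the energy is assumed, and the weighted norm may be large. A radial increasing weight $m$ on the data guarantees $t^{-1}$ decay if and only if $1/m\in L^2$. We show that $\phi$ differs from a free wave by $O(t^{-2})$ uniformly in space, and we compute the term of order $t^{-2}$. For global solutions with Schwartz data of arbitrary energy, the same decay and asymptotics hold if and only if $\nabla\phi\in L^4_{t,x}$. The proofs rest on two gauge covariant interaction Morawetz estimates.
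\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the long time behavior of solutions to
\begin{equation}\label{SM}
\partial_t\phi=\phi\times\Delta\phi,\qquad \phi(0)=\phi_0,\qquad \phi:\RR\times\RR^2\to\mathbb S^2,
\end{equation}
the undamped Landau--Lifshitz model of an isotropic planar ferromagnet. For $Q\in\mathbb S^2$ the flow conserves $\|\phi-Q\|_{L^2}$ and $\|\nabla\phi\|_{L^2}$. The second quantity is invariant under the scaling $\phi(\lambda^2t,\lambda x)$, so the natural class of data is $Q+H^1$.

Small oscillations about $Q$ solve the free Schr\"odinger equation, and therefore decay like $t^{-1}$ when they are localized. We ask how much localization, regularity and smallness the nonlinear flow needs in order to do the same, and how accurately a free wave then describes it.

\subsection{Historical background}

Bejenaru, Ionescu, Kenig and Tataru \cite{BIKT} proved global well-posedness for small energy, using the caloric gauge. Li \cite{L} treated compact K\"ahler targets and proved scattering in the energy norm. The work closest to ours is that of Li, Sun and Zhao \cite{LSZ}. For $0<\beta<\epsilon\ll1$ they assume that
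\begin{equation}\label{LSZ}
\|\nabla\phi_0\|_{H^\epsilon}+\|\langle x\rangle^2\langle\nabla\rangle(\phi_0-Q)\|_{L^2}\ll1 .
\end{equation}
They prove that $\phi-Q$ and $\nabla\phi$ are $O(t^{-1})$ in $L^\infty$ for $t\ge1$, and that $\phi-Q$ is a free wave up to an error $O(t^{-2+\beta/2})$. Their method combines the caloric gauge with spacetime resonances. They remark that the loss $t^{\beta/2}$ can be removed if the data have one more derivative.

For large data with energy $\frac12\|\nabla\phi\|_{L^2}^2<4\pi$, Dodson and Smith \cite{DS} showed that the Besov type norm $\ell^2L^4_{t,x}$ of $\nabla\phi$ controls regularity; see also \cite{CH1}. Wei \cite{W} and Chung and Han \cite{CH2} have recently constructed solitary waves with energy below $4\pi$, so solutions in this range need not disperse.

Dispersive estimates that depend linearly on a localization norm, and otherwise only on the critical norm, were obtained for mass critical NLS by Fan, Killip, Visan and Zhao \cite{FKVZ}. In two dimensions their result covers $L^p$ decay for $p<\infty$.

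\subsection{Main results}

Define
\[
\|f\|_{\cA}=\sum_{k\in\mathbb Z}2^k\|f\|_{L^2(2^k\le|x|<2^{k+1})}.
\]
This is the homogeneous version of a space introduced by Beurling \cite{Be}. By Cauchy--Schwarz, for every nondecreasing $m>0$,
\begin{equation}\label{weights}
\|f\|_{L^1}+\||x|f\|_{L^2}\lesssim\|f\|_{\cA}\lesssim\|1/m(|x|)\|_{L^2}\,\|m(|x|)f\|_{L^2}.
\end{equation}
Fix a unit vector $e_\infty\perp Q$, and identify $\mathbb C$ with $T_Q\mathbb S^2$ by $\iota c=e_\infty\re c+(Q\times e_\infty)\im c$.

\begin{theorem}\label{thm:main}
There is an absolute constant $\epsilon_0>0$ with the following property. Let $\phi_0:\RR^2\to\mathbb S^2$ satisfy $\phi_0-Q\in H^1$ and $\|\nabla\phi_0\|_{L^2}<\epsilon_0$, and let $\phi$ be the global solution given by \cite{BIKT}.
\begin{enumerate}
\item \textit{Optimal decay.} For all $t>0$, with absolute constants,
\begin{align}
\|\nabla\phi(t)\|_{L^\infty}&\lesssim t^{-1}\|\nabla\phi_0\|_{\cA},\label{decay1}\\
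\|\phi(t)-Q\|_{L^\infty}&\lesssim t^{-1}\bigl(\|\phi_0-Q\|_{\cA}+\|\phi_0-Q\|_{L^2}\|\nabla\phi_0\|_{\cA}\bigr).\label{decay2}
\end{align}
\end{enumerate}
Suppose further that $K:=\|\phi_0-Q\|_{H^1}+\|\phi_0-Q\|_{\cA}+\|\nabla\phi_0\|_{\cA}$ is finite. Then there is $g_+\in H^1\cap W^{1,1}$, of norm $\lesssim K$, such that $b(t)=e^{it\Delta}g_+$ satisfies the following. The constants depend only on an upper bound for $K$.
\begin{enumerate}[resume]
\item \textit{Scattering.} For $t\ge1$ we have $\|\phi-Q-\iota b\|_{L^2}\lesssim K^2t^{-1}$, and
\[
\|\nabla(\phi-\iota b)\|_{L^2}+t\|\nabla(\phi-\iota b)\|_{L^\infty}\to0\qquad(t\to\infty).
\]
\item \textit{Pointwise asymptotics.} For $t\ge1$,
\begin{equation}\label{asym1}
\phi=Q+\iota b-\tfrac12|b|^2Q+O_{L^\infty}(K^3t^{-2}).
\end{equation}
As $t\to\infty$, with $\xi=x/2t$,
\begin{equation}\label{asym2}
\phi=Q+\iota b-\tfrac12|b|^2Q-\frac1{16t^2}\,\iota\Bigl[e^{\frac{i|x|^2}{4t}}|\xi|^2|\widehat g_+(\xi)|^2\widehat g_+(\xi)\Bigr]+o_{L^\infty}(t^{-2}).
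\end{equation}
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
If $K<\infty$, then $\|Q\cdot\phi-1+\frac12|b|^2\|_{L^\infty}\lesssim K^4t^{-3}$ for $t\ge1$, and
\[
\lim_{t\to\infty}t^2\bigl\|\phi-Q-\iota b+\tfrac12|b|^2Q\bigr\|_{L^\infty}=\tfrac1{16}\bigl\||\xi|^2|\widehat g_+|^3\bigr\|_{L^\infty}.
\]
The limit is positive unless $\phi_0\equiv Q$.
\end{corollary}

By \eqref{weights}, Theorem~\ref{thm:main} applies whenever $m(\phi_0-Q)$ and $m\nabla\phi_0$ are in $L^2$ for a radial nondecreasing weight with $1/m\in L^2$, for instance $m=\langle x\rangle\log(2+|x|)$. No other such weight is sufficient.

\begin{theorem}\label{thm:sharp}
Let $m\ge1$ be radial and nondecreasing, with $1/m\notin L^2(\RR^2)$. There are data with $\phi_0-Q\in H^\infty$ and with $\|m(\phi_0-Q)\|_{L^2}+\|m\nabla\phi_0\|_{L^2}$ arbitrarily small, for which
\[
\lim_{t\to\infty}t\|\phi(t)-Q\|_{L^\infty}=\lim_{t\to\infty}t\|\nabla\phi(t)\|_{L^\infty}=\infty .
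\]
\end{theorem}

Smallness of the energy cannot simply be dropped: stationary harmonic maps with $|\phi-Q|\sim|x|^{-3}$ have $K<\infty$. For Schwartz data we can replace it by a necessary and sufficient condition.

\begin{theorem}\label{thm:large}
Let $\phi$ solve \eqref{SM}, with $\phi-Q\in C([0,\infty),H^\infty)$ and $\phi_0-Q$ Schwartz. No bound on the energy or the degree is assumed. Then $\sup_{t>0}t\|\nabla\phi(t)\|_{L^\infty}<\infty$ if and only if $\nabla\phi\in L^4([0,\infty)\times\RR^2)$. In that case
\begin{equation}\label{decay3}
\|\nabla\phi(t)\|_{L^\infty}\le Ct^{-1}\||x|^2\nabla\phi_0\|_{L^2}^{1/2},
\end{equation}
where $C$ depends only on upper bounds for $\|\nabla\phi_0\|_{L^2}$ and $\|\nabla\phi\|_{L^4_{t,x}}$. Moreover $\|\phi(t)-Q\|_{L^\infty}=O(t^{-1})$, and parts \textnormal{(ii)} and \textnormal{(iii)} of Theorem~\ref{thm:main} hold with constants depending on $\phi$.
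\end{theorem}

\begin{remark}[Comparison with \cite{LSZ}]
Condition \eqref{LSZ} implies $K\ll1$. Theorem~\ref{thm:main} removes the extra $\epsilon$ derivatives and the smallness of the weighted norm. It lowers the weight $\langle x\rangle^2$ to the optimal one, and it replaces $t^{-2+\beta/2}$ by the exact rate $t^{-2}$. Since our data are only in $H^1$, the convergence rate in (ii) is stated in $L^2$, where \cite{LSZ} has $H^\epsilon$.
\end{remark}

\begin{remark}[What is not proved]
We do not know whether $\cA$ can be replaced by $L^1$ in \eqref{decay1}. The corresponding endpoint for cubic NLS is also left open in \cite{FKVZ}. For large energy our bound uses the second moment rather than the $\cA$ norm, and we do not determine the energy below which the $L^4$ norm is automatically finite.
\end{remark}

\subsection{Outline of the proof}

\noindent\underline{\textit{1. The Chern--Simons formulation.}}
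We use the observation of Martina, Pashaev and Soliani \cite{MPS} that the derivatives of $\phi$ solve a two component Chern--Simons--Schr\"odinger system. That system has Galilean and pseudoconformal symmetries, which \eqref{SM} lacks. Following the work of Oh and Pusateri \cite{OP} on the one component system, we commute with the covariant Galilean field $J=x+2itD$. This loses no derivatives.

\smallskip
\noindent\underline{\textit{2. A covariant Strichartz estimate.}}
At the energy regularity the resulting cubic terms must be estimated in $L^{4/3}_{t,x}$. We obtain the necessary Strichartz estimate from a covariant version of the one dimensional bilinear identity of Ozawa and Tsutsumi \cite{OT}, applied in every direction. Our monotone quantity is the bilinear virial functional of Planchon and Vega \cite{PV}, with a Hilbert transform in place of the derivative; for related identities for free waves see \cite{BV}. The key point is that the magnetic error in one direction is bounded by the main term in the perpendicular direction. Estimates of a similar nature are proved in the caloric gauge in \cite{BIKT}, and in \cite{S,DS} with the help of interaction Morawetz inequalities.

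\smallskip
\noindent\underline{\textit{3. The endpoint weight.}}
One power of $J$ just fails to control $L^\infty$. We split $J\psi$ into solutions of a linear equation, one for each dyadic annulus of the data. Each piece is estimated forward in time and, by duality, backward in time. The two bounds give a summable series.

\smallskip
\noindent\underline{\textit{4. Large energy.}}
Here we use the classical interaction Morawetz functional \cite{CGT,PV} (see \cite{CCL} for magnetic versions) for the fields and their first derivatives. After a rearrangement, every error term has a factor that is small when the $L^4$ norm is small. This bounds two covariant derivatives, and the pseudoconformal symmetry turns that into a bound for $J^2\psi$.

\smallskip
\noindent\underline{\textit{5. Returning to the map.}}
As in \cite{LSZ}, the asymptotics are derived in a stereographic coordinate. We use the factorization of the free propagator, as in \cite{HN}, and work in the Wiener algebra.

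\subsection{Organization of the paper}
Section~\ref{sec:2} sets up the gauged system. Section~\ref{sec:3} proves the Strichartz estimate. Sections~\ref{sec:4} and~\ref{sec:5} contain the decay estimates for small and large energy, and Section~\ref{sec:6} proves the main results.

\subsection{Notation}
We write $\|\cdot\|_p$ for the norm of $L^p(\RR^2)$, and $\widehat f=\mathcal Ff=\frac1{2\pi}\int e^{-ix\cdot\xi}f\dd x$. Repeated spatial indices are summed, and $\varepsilon_{jk}$ is antisymmetric with $\varepsilon_{12}=1$. We fix a smooth radial function $0\le\chi\le1$ that equals $1$ for $|x|\le1$ and vanishes for $|x|\ge2$.

\section{Gauge formulation and preliminary estimates}\label{sec:2}

\subsection{Regular solutions}

The only result on Schr\"odinger maps that we quote is the following.

\begin{theorem}[{\cite[Theorems 1.1 and 1.2]{BIKT}}]\label{thm:BIKT}
If $\phi_0-Q\in H^\infty$ and $\|\nabla\phi_0\|_2$ is sufficiently small, then \eqref{SM} has a unique solution with $\phi-Q\in C(\RR,H^\infty)$, and $\sup_t\|\phi(t)-Q\|_{H^3}\lesssim\|\phi_0-Q\|_{H^3}$. On data of small energy, the solution map extends continuously from $Q+H^1$ to $C(\RR,Q+H^1)$.
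\end{theorem}

Call a solution \emph{regular} if $\phi-Q\in C([0,\infty),H^\infty)$ and $\phi_0-Q$ is Schwartz. The next lemma reduces our estimates to regular solutions.

\begin{lemma}\label{lem:approx}
Let $\phi_0-Q\in H^1$ and $\nabla\phi_0\in\cA$. There are sphere valued maps $\phi_0^n\in Q+C_c^\infty$ with $\phi_0^n-\phi_0\to0$ in $H^1$ and $\nabla\phi^n_0\to\nabla\phi_0$ in $\cA$. If $\phi_0-Q\in\cA$, then also $\phi_0^n-\phi_0\to0$ in $\cA$.
\end{lemma}

\begin{proof}
We argue as in \cite{SU}. Mollifications converge in $\cA\cap L^2$, and by Poincar\'e's inequality their distance to $\mathbb S^2$ tends to zero uniformly. Compose them with $\Pi(y)=y/|y|$; along a subsequence the convergence persists, by dominated convergence. We may thus assume that $\phi_0$ is smooth and tends to $Q$ at infinity. Now take $\Pi(Q+\chi(x/n)(\phi_0-Q))$. The term containing the derivative of the cutoff has $\cA\cap L^2$ norm $\lesssim\|\phi_0-Q\|_{L^2(|x|\ge n)}$, which tends to zero.
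\end{proof}

\subsection{The differential fields}

Let $\phi$ be regular and let $e$ be a smooth unit tangent field along $\phi$. For $\alpha\in\{t,1,2\}$ put
\[
\psi_\alpha=(e+i\phi\times e)\cdot\partial_\alpha\phi,\qquad A_\alpha=(\phi\times e)\cdot\partial_\alpha e,\qquad D_\alpha=\partial_\alpha+iA_\alpha,
\]
and $F_{\alpha\beta}=\partial_\alpha A_\beta-\partial_\beta A_\alpha$. The standard identities \cite[Section 2]{BIKT} are
\[
D_\alpha\psi_\beta=D_\beta\psi_\alpha,\qquad F_{\alpha\beta}=\im(\psi_\alpha\overline{\psi_\beta}),\qquad \psi_t=iD_k\psi_k .
\]
The frame component of any solution of the linearized equation satisfies
\begin{equation}\label{lin}
D_tv=iD_kD_kv+\im(\psi_k\overline v)\psi_k .
\end{equation}
This applies to $\psi_1$ and $\psi_2$. Since rotations about $Q$ preserve \eqref{SM}, it also applies to
\[
\zeta=(e+i\phi\times e)\cdot(Q\times\phi).
\]
Write $\psi=(\psi_1,\psi_2)$, and set
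\[
u_\pm=\frac{\psi_1\pm i\psi_2}{\sqrt2},\qquad A_0=A_t+\tfrac12|\psi|^2,\qquad \cS=\partial_t+iA_0-iD_kD_k .
\]
Then $u=(u_+,u_-)$ has $|u|=|\nabla\phi|$, and $|\zeta|=|Q\times\phi|\le|\phi-Q|$. Let $j^v_k=\im(\overline vD_kv)$ and $F_{0k}=\partial_tA_k-\partial_kA_0$. Using $D_1\psi_2=D_2\psi_1$ we find
\[
F_{01}=\re(\overline{\psi_1}D_k\psi_k)-\tfrac12\partial_1|\psi|^2=\re(\overline{\psi_1}D_2\psi_2-\overline{\psi_2}D_2\psi_1)=j_2^{u_+}-j_2^{u_-},
\]
and similarly for $F_{02}$. Together with \eqref{lin} this gives the system of \cite{MPS},
\begin{equation}\label{CS}
\cS u_\pm=i|u_\pm|^2u_\pm,\qquad F_{12}=\tfrac12(|u_+|^2-|u_-|^2),\qquad F_{0k}=\varepsilon_{kl}(j_l^{u_+}-j_l^{u_-}),
\end{equation}
as well as
\begin{equation}\label{zeta}
\cS\zeta=i|u|^2\zeta-iu_+u_-\overline\zeta .
\end{equation}
The system \eqref{CS} is invariant under gauge transformations, scaling, and rotations of $x$ (with $u_\pm$ treated as scalars).

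We can choose $e$ so that $A$ and all its derivatives are bounded on compact time intervals. At $t=0$ and for large $|x|$, take the normalized tangential projection of $e_\infty$, rotated by the integer multiple of the polar angle that allows an extension to $\RR^2$. Then transport this field by $A_t=0$. Let $\cL$ be a real linear matrix potential with bounded derivatives. The energy estimates for $x^\alpha\partial^\beta v$ with $|\alpha|+|\beta|\le n$ show that $\cS v=\cL v$ is well posed in the Schwartz class, with uniqueness in $C_tH^2$. In particular $u$ and $\zeta$ are Schwartz in $x$. This justifies the computations below, and shows that the quantities we absorb are finite on compact time intervals.

\subsection{Commutators and Sobolev inequalities}

In general $[\cS,D_j]v=iF_{0j}v+(\partial_kF_{kj})v+2F_{kj}D_kv$. Inserting \eqref{CS} gives the basic identity
\begin{equation}\label{comm}
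[\cS,D_j]v=-\varepsilon_{jk}\sum_\pm\pm\,u_\pm\,\partial_k(\overline{u_\pm}\,v).
\end{equation}
For $J_j=x_j+2itD_j$ we have $[\cS,J_j]=2it[\cS,D_j]$, and
\begin{equation}\label{leib}
\begin{gathered}
2it\nabla(v\overline w)=\overline wJv-v\overline{Jw},\\
J(v_1\overline{v_2}v_3)=(Jv_1)\overline{v_2}v_3-v_1\overline{Jv_2}\,v_3+v_1\overline{v_2}Jv_3 .
\end{gathered}
\end{equation}
A \emph{cubic form} in three vectors is a constant coefficient combination of products of one component of each, with exactly one factor conjugated. By \eqref{comm} and \eqref{leib}, $[\cS,J]v$ is a sum of cubic forms in $(u,u,Jv)$ and $(u,Ju,v)$, and $J$ distributes over cubic forms.

At a fixed time $t>0$ we have $J=2it\widetilde D$, where $\widetilde D=D-ix/2t$ is a connection with the same curvature $F_{12}$. The inequality $|\nabla|v||\le|\widetilde Dv|$ and Gagliardo--Nirenberg give
\begin{equation}\label{GN}
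\|v\|_p\lesssim t^{-1+\frac2p}\|v\|_2^{\frac2p}\|Jv\|_2^{1-\frac2p}\quad(2\le p<\infty),\qquad
\|v\|_\infty\lesssim t^{-1}\|v\|_2^{\frac12}\|J^2v\|_2^{\frac12}.
\end{equation}
For the second bound, combine $\|v\|_\infty\lesssim\|v\|_2^{1/3}\|\widetilde Dv\|_4^{2/3}$ with the case $p=4$ applied to $Jv$ and with $\|Jv\|_2^2\lesssim\|v\|_2\|J^2v\|_2$.

\section{A covariant Strichartz estimate}\label{sec:3}

In this section $(u,A)$ solves \eqref{CS} on a compact interval $I$, and $\epsilon=\|u(t)\|_2$. The functions $u,v,w$ are smooth in $t$ and Schwartz in $x$. We write $n_v=\|v\|_{L^\infty_tL^2_x}$.

\begin{proposition}\label{prop:str}
If $\epsilon$ is smaller than an absolute constant, then $\|u\|_{L^4_{t,x}}\lesssim\epsilon$, and for every $v$ and every $t_0\in I$,
\[
\|v\|_{L^\infty_tL^2_x}+\|v\|_{L^4_{t,x}}\lesssim\|v(t_0)\|_2+\|\cS v\|_{L^{4/3}_{t,x}}.
\]
The constants do not depend on $I$.
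\end{proposition}

\subsection{The bilinear norms}

For a function $f$ on $\RR$ with values in a Hilbert space, let
\[
[f]^2=\iint\frac{\|f(s)-f(s')\|^2}{|s-s'|^2}\dd s\dd s'.
\]
This is a multiple of $\|f\|_{\dot H^{1/2}}^2$.

Given $\omega\in\mathbb S^1$, rotate the coordinates so that $\omega=(1,0)$, and pass to a gauge with $A_1=0$. Write $s=x_1$, and regard $v(t,s)$ as an element of $H=L^2(\RR_{x_2})$. The inner product $\langle\cdot,\cdot\rangle$ of $H$ is linear in the first slot. Define
\[
G_{v,w}(s)=v(s)\otimes\overline{w(s)}\in L^2(\RR^2),\qquad \cB_\omega(v,w)=\int_I[G_{v,w}]^2\dd t,\qquad \cB=\sup_\omega\cB_\omega .
\]
These norms do not depend on the residual gauge freedom. When $u$ is an argument, we sum over its two components.

The line mass $\mu_v(s)=\|v(s)\|_H^2$ equals $\|G_{v,v}(s)\|$, so $[\mu_v]\le[G_{v,v}]$. Also $\mu_v$ is the Radon transform of $|v|^2$, so the Fourier slice theorem gives $\|v\|_4^4=c\int_{\mathbb S^1}[\mu_v]^2\dd\omega$. With the one dimensional inequality $\|\mu\|_{L^3}^3\lesssim\|\mu\|_{L^1}[\mu]^2$, we obtain
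\begin{equation}\label{L4}
\|v\|_{L^4_{t,x}}^4\lesssim\cB(v,v),\qquad \|\mu_v\|^3_{L^3_{t,s}}\lesssim n_v^2\,\cB(v,v).
\end{equation}

The magnetic errors will be measured, still in the gauge $A_1=0$, by
\[
\cC_\omega(v)=\int_I\iint\Lambda(r,s)^2\dd r\dd s\dd t,\qquad \Lambda(r,s)^2=\sum_\pm\bigl[\,\overline{u_\pm(r,\cdot)}\,v(s,\cdot)\bigr]^2 .
\]
Here the seminorm is taken in the variable $x_2$.

\subsection{The monotonicity formula}

\begin{lemma}\label{lem:mono}
Let $\cE(v)=\sup_\omega\cC_\omega(v)+\|\cS v\|_{L^{4/3}_{t,x}}\|v\|_{L^4_{t,x}}$. Then
\[
\cB(v,w)\lesssim n_v^2n_w^2+n_w^2\cE(v)+n_v^2\cE(w).
\]
\end{lemma}

\begin{proof}
Fix $\omega$ and the gauge $A_1=0$. With $f=\cS v$ we have $\partial_tv=i\partial_s^2v+iL(s)v+f$, where $L(s)=D_2^2-A_0$ is symmetric on $H$. Since $[\cS,\partial_1]=iL'$, identity \eqref{comm} says that
\[
L'(r)\varphi=i\sum_\pm\pm\,u_\pm(r)\,\partial_2\bigl(\overline{u_\pm(r)}\,\varphi\bigr)
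\]
for every function $\varphi$ of $x_2$. The duality between $\dot H^{1/2}$ and $\dot H^{-1/2}$ gives
\begin{equation}\label{Lprime}
|\langle L'(r)v(s),v(s')\rangle|\lesssim\Lambda(r,s)\Lambda(r,s').
\end{equation}

Let $\rho_v(s,h)=\langle v(s+h/2),v(s-h/2)\rangle$. With $s_\pm=s\pm h/2$,
\begin{equation}\label{rho}
\begin{aligned}
\partial_t\rho_v=2i\partial_s\partial_h\rho_v&+i\langle(L(s_+)-L(s_-))v(s_+),v(s_-)\rangle\\
&+\langle f(s_+),v(s_-)\rangle+\langle v(s_+),f(s_-)\rangle .
\end{aligned}
\end{equation}
Our functional is
\[
M(t)=\mathrm{p.v.}\iiint\frac{\sgn(s-s')}{h}\,\rho_v(s,h)\overline{\rho_w(s',h)}\dd s\dd s'\dd h .
\]
It is symmetric in $v$ and $w$, because $\rho_v(s,-h)=\overline{\rho_v(s,h)}$.

\smallskip
\noindent\textit{The main term.}
Put $\Phi(h)=\int\rho_v\overline{\rho_w}(s,h)\dd s=\int\langle G_{v,w}(s+h),G_{v,w}(s)\rangle\dd s$. After integration by parts in $s$ and $s'$, the terms $2i\partial_s\partial_h\rho_v$ and $2i\partial_{s'}\partial_h\rho_w$ together contribute to $M'$ the quantity
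\[
-4i\,\mathrm{p.v.}\!\int\frac{\Phi'(h)}h\dd h=4i\int\frac{\Phi(0)-\re\Phi(h)}{h^2}\dd h=2i[G_{v,w}]^2 .
\]

\smallskip
\noindent\textit{The boundary and source terms.}
Shifting $s$ and $s'$ by $h/2$, we have $M=\int\langle Tv(s),v(s)\rangle\dd s$, where
\begin{gather*}
Tv(s)=\mathrm{p.v.}\!\int\gamma(s,h)v(s+h)\frac{\mathrm dh}h,\\
\gamma(s,h)=\int\sgn(s-s')\langle w(s'),w(s'+h)\rangle\dd s' .
\end{gather*}
We have $|\gamma|\le\|w\|_2^2$ and $\gamma(s+h,-h)=\overline{\gamma(s,h)}$, so $T$ is skew-symmetric.

Let $w_s=\sgn(s-\cdot)w$, and let a hat denote the unitary Fourier transform in the first variable. Then
\[
Tv(s)=\int\langle\widehat{w_s}(\eta),\widehat w(\eta)\rangle H_\eta v(s)\dd\eta,\qquad H_\eta v(s)=\mathrm{p.v.}\!\int e^{-i\eta h}v(s+h)\frac{\mathrm dh}h .
\]
By Cauchy--Schwarz, $|Tv|\le\|w\|_2\bigl(\int\|\widehat w(\eta)\|_H^2|H_\eta v|^2\dd\eta\bigr)^{1/2}$ pointwise on $\RR^2$. Each $H_\eta$ is a modulated Hilbert transform, so Minkowski's inequality gives $\|Tv\|_p\lesssim\|w\|_2^2\|v\|_p$ for $p=2,4$. Hence $|M|\lesssim n_v^2n_w^2$. The last two terms of \eqref{rho} contribute $2i\im\int\langle Tv,f\rangle\dd s$ to $M'$, which is $O(n_w^2\|f\|_{4/3}\|v\|_4)$.

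\smallskip
\noindent\textit{The magnetic term.}
Write $L(s_+)-L(s_-)$ as the integral of $L'$. By \eqref{Lprime} and Hilbert's inequality, the remaining term of \eqref{rho} contributes at most a constant times
\[
n_w^2\int\iint_{s'<r<s}\frac{\Lambda(r,s)\Lambda(r,s')}{(s-r)+(r-s')}\dd s\dd s'\dd r\lesssim n_w^2\iint\Lambda(r,s)^2\dd s\dd r .
\]

The errors coming from $w$ are treated in the same way, by symmetry. Integrating $M'$ over $I$ proves the lemma.
\end{proof}

\subsection{Changing the direction}

\begin{lemma}\label{lem:turn}
For every $\omega$,
\[
\cC_\omega(v)\lesssim\cB(u,v)+\epsilon^2\bigl(\epsilon^2\cB(u,u)\bigr)^{2/3}\bigl(n_v^2\cB(v,v)\bigr)^{1/3}.
\]
\end{lemma}

\begin{proof}
Let $\omega=(1,0)$, but now work in a gauge with $A_2=0$, and write $y=x_2$. Put $g(y)=\overline{u_\pm(r,y)}v(s,y)$. The integral of $[g]^2$ in $r,s,t$ is exactly $\cB_{\omega^\perp}(v,u_\pm)$. In the gauge $A_1=0$ the same product becomes $e^{i\theta}g$, where $\theta(y)=\int_r^sA_1(x_1,y)\dd x_1$. Since $\partial_2A_1=-F_{12}$,
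\[
|\theta'(y)|\le\mu(y):=\int|u(x_1,y)|^2\dd x_1 .
\]
Let $\mathcal M$ be the Hardy--Littlewood maximal operator. The quotient $|\theta(y)-\theta(y')|/|y-y'|$ is at most $\min\{2\mathcal M\mu(y),\epsilon^2/|y-y'|\}$. The integral of its square in $y'$ is therefore $\lesssim\epsilon^2\mathcal M\mu(y)$, and so
\[
[e^{i\theta}g]^2\lesssim[g]^2+\epsilon^2\int|g|^2\mathcal M\mu\dd y .
\]
Integrate in $r,s,t$. The last term gives at most $\epsilon^2\iint\mu\,\mu_v\,\mathcal M\mu\dd y\dd t$, where $\mu_v$ is the line mass for the direction $\omega^\perp$. We conclude by H\"older's inequality, the maximal inequality in $L^3$, and \eqref{L4}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:str}]
By \eqref{CS}, \eqref{L4} and Lemma~\ref{lem:turn}, we have $\cE(u_\pm)\lesssim\cB(u,u)$. Lemma~\ref{lem:mono} then gives $\cB(u,u)\lesssim\epsilon^4+\epsilon^2\cB(u,u)$. For small $\epsilon$ it follows that $\cB(u,u)+\cE(u_\pm)\lesssim\epsilon^4$, and hence $\|u\|_{L^4_{t,x}}\lesssim\epsilon$.

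For general $v$, write $n=n_v$, $B=\cB(v,v)$ and $\varrho=\|\cS v\|_{L^{4/3}_{t,x}}$. The two lemmas give
\[
\cE(v)\lesssim\cB(u,v)+n^{2/3}B^{1/3}+\varrho B^{1/4},\qquad \cB(u,v)\lesssim n^2+\epsilon^2\cE(v).
\]
Thus $\cE(v)\lesssim n^2+n^{2/3}B^{1/3}+\varrho B^{1/4}$. Lemma~\ref{lem:mono} with $w=v$ now yields
\[
B\lesssim n^4+n^{8/3}B^{1/3}+n^2\varrho B^{1/4},\qquad\text{so}\qquad \|v\|_{L^4_{t,x}}\lesssim B^{1/4}\lesssim n+n^{2/3}\varrho^{1/3}.
\]
The $L^2$ identity gives $n^2\le\|v(t_0)\|_2^2+2\varrho\|v\|_{L^4_{t,x}}$. Young's inequality completes the proof.
\end{proof}

\section{Decay estimate I: small energy}\label{sec:4}

Let $\phi$ be a regular solution with $\|\nabla\phi_0\|_2<\epsilon_0$. Choose $\kappa\ge0$ with $\kappa\|\phi_0-Q\|_2\le\epsilon_0$, and put
\[
U=(u_+,u_-,\kappa\zeta),\qquad U_0=U(0).
\]
Fix $R>0$ with $R\ge\||x|U_0\|_2$, and let $R_k=2^kR$. Define $\chi_0=\chi(x/R)$ and $\chi_k=\chi(x/R_k)-\chi(x/R_{k-1})$ for $k\ge1$. The numbers $a_k=\||x|\chi_kU_0\|_2$ satisfy $\sum_ka_k\lesssim\|U_0\|_{\cA}$.

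\begin{proposition}\label{prop:decay}
If $\epsilon_0$ is small enough, then $\|JU(t)\|_2\lesssim\||x|U_0\|_2$ for all $t\ge0$. Moreover $JU=\sum_{k\ge0}W_k$, where for all $t\ge0$ and all Schwartz functions $\varphi$,
\begin{gather}
\|W_k(t)\|_2+R_k^{-1}\|JW_k(t)\|_2\lesssim a_k,\label{W1}\\
|\langle W_k(t),\varphi\rangle_{L^2}|\lesssim a_kR_k^{-1}\bigl(\|J\varphi\|_2+R\|\varphi\|_2\bigr).\label{W2}
\end{gather}
Finally,
\begin{equation}\label{Uinfty}
\|U(t)\|_\infty\lesssim t^{-1}\|U_0\|_{\cA}\qquad(t>0).
\end{equation}
\end{proposition}

\begin{proof}
\noindent\textit{The linear equation for $JU$.}
Let $\|\cdot\|_S$ be the norm of $L^\infty_tL^2_x\cap L^4_{t,x}$ on a compact time interval containing $0$. Proposition~\ref{prop:str} and \eqref{zeta} give $\|U\|_S\lesssim\epsilon_0$. By \eqref{CS} and \eqref{zeta}, $\cS U$ is a cubic form in $(U,U,U)$. Therefore $JU$ solves
\begin{equation}\label{LW}
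\cS V=\cL V,
\end{equation}
where $\cL V$ is a cubic form in $(U,U,V)$. Let $\cL^*$ be the adjoint of $\cL$ for the real inner product. The adjoint equation $\cS V=-\cL^*V$ has the same form.

For a solution of either equation, Proposition~\ref{prop:str} gives $\|V\|_S\lesssim\|V(t_0)\|_2$ for any $t_0$ in the interval. In particular $\|JU\|_S\lesssim\||x|U_0\|_2\le R$. Commuting once more, we have $|\cS JV|\lesssim|U|^2|JV|+|U||JU||V|$, and hence
\begin{equation}\label{JV}
\|JV\|_S\lesssim\|JV(t_0)\|_2+R\|V(t_0)\|_2 .
\end{equation}

Let $W_k$ solve \eqref{LW} with $W_k(0)=\chi_kxU_0$. Then $\sum_kW_k=JU$ in $L^2$, and \eqref{W1} follows from \eqref{JV}. For $k=0$, \eqref{W2} follows from \eqref{W1}. For $k\ge1$, solve the adjoint equation with $V(t)=\varphi$. The real pairing of $W_k$ and $V$ is conserved, and $|x|\ge R_k/2$ on the support of $W_k(0)$. So
\[
|\re\langle W_k(t),\varphi\rangle|\lesssim a_kR_k^{-1}\||x|V(0)\|_2 .
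\]
Apply \eqref{JV} with $t_0=t$, and repeat with $i\varphi$. This proves \eqref{W2}.

\smallskip
\noindent\textit{The pointwise bound.}
We may assume $U_0\ne0$ and take $R=\||x|U_0\|_2$. Fix $t>0$ and $x_0\in\RR^2$, and write $y=x-x_0$. Pass to the gauge that is radial about $x_0$ for the connection $\widetilde D=\nabla+i\widetilde A$. Then
\[
\widetilde A=y^\perp\int_0^1\sigma F_{12}(x_0+\sigma y)\dd\sigma .
\]
By \eqref{GN}, $\|F_{12}\|_2\le\|u\|_4^2\lesssim R/t$. Minkowski's inequality then gives
\begin{equation}\label{radial}
\|\widetilde A\|_{L^2(|y|\le r)}\le r\|F_{12}\|_2\lesssim rR/t .
\end{equation}

Let $r_l=t/R_l$ and $\varphi_l=y|y|^{-2}\bigl(\chi(y/r_l)-\chi(y/r_{l+1})\bigr)$ for $l\ge0$. In this gauge $y\cdot\nabla=y\cdot\widetilde D$. Integrating the radial derivative of $\chi(y/r_0)U$ along rays, we get
\[
U(t,x_0)=O\bigl(r_0^{-1}\|U\|_2\bigr)-\frac1{4\pi it}\sum_{l\ge0}\int\varphi_l\cdot JU\dd x .
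\]
The first term is $O(R/t)$. By \eqref{radial},
\[
\|\varphi_l\|_2\lesssim1,\qquad\|\varphi_l\|_{4/3}\lesssim r_l^{1/2},\qquad\|J\varphi_l\|_2\lesssim t/r_l+R\lesssim R_l .
\]
Also $\|W_k\|_4\lesssim r_k^{-1/2}a_k$, by \eqref{GN} and \eqref{W1}. We use H\"older's inequality when $k\le l$, and \eqref{W2} when $k>l$. This gives
\[
\Bigl|\int\varphi_l\cdot W_k\dd x\Bigr|\lesssim2^{-|k-l|/2}a_k .
\]
Summing in $k$ and $l$, we obtain $t|U(t,x_0)|\lesssim R+\sum_ka_k\lesssim\|U_0\|_{\cA}$.
\end{proof}

\section{Decay estimate II: large energy}\label{sec:5}

\subsection{Two covariant derivatives}

The next proposition uses only \eqref{CS}, and not the constraint $D_1\psi_2=D_2\psi_1$.

\begin{proposition}\label{prop:H2}
For every $E>0$ there are $\delta,C>0$ with the following property. Let $(u,A)$ solve \eqref{CS} on a compact interval $I$, with $u$ Schwartz in $x$. If $\|u\|_2\le E$ and $\|u\|_{L^4(I\times\RR^2)}\le\delta$, then
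\[
\sup_I\|D^2u\|_2\le C\inf_I\|D^2u\|_2 .
\]
\end{proposition}

\begin{proof}
Constants may depend on $E$, and $\delta\le1$. By scaling we may assume $\sup_I\|D^2u\|_2=1$. Then $n:=\sup_I\|Du\|_2\lesssim1$.

Let $g_0$, $g_1$, $g_2$ denote any of the gauge invariant products
\[
u_a\overline{u_b},\qquad (D_ju_a)\overline{u_b},\qquad (D_ju_a)\overline{D_ku_b}\qquad(a,b\in\{+,-\}),
\]
respectively, or their conjugates. Thus $\partial g_0$ is a sum of terms $g_1$, and $\overline{u_a}D_jD_ku_b$ has the form $\partial g_1-g_2$. Summing over all such products, put
\[
\alpha_i=\sum\|g_i\|^2_{L^2_t\dot H^{1/2}},\qquad \beta_i=\sum\|\nabla g_i\|^2_{L^2_{t,x}} .
\]
We will use $\|g_i\|_{L^2_tL^4_x}^2\lesssim\alpha_i$ and $\|g_0\|_{L^\infty_tL^2_x}\lesssim1$. In the notation of Section~\ref{sec:3}, define
\[
X(v,w)=\int_{\mathbb S^1}\int_I\int\|\partial_sG_{v,w}\|^2\dd s\dd t\dd\omega .
\]
Let $X_1=X(u,Du)$ and $X_2=X(Du,Du)$, summed over components, and let $\Xi=1+X_1+X_2$.

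\smallskip
\noindent\textit{Step 1: the quantities controlled by $\Xi$.}
The kernel $\partial_sG_{v,w}$ has rank at most two, so its trace is at most $\sqrt2$ times its $L^2$ norm. That trace is the $s$ derivative of the Radon transform of $v\overline w$. The Fourier slice theorem therefore gives
\begin{equation}\label{alpha}
\alpha_1\lesssim X_1,\qquad\alpha_2\lesssim X_2 .
\end{equation}

Next let $W$ be a component of $Du$, and fix $\omega$. The function $\partial_1(W\overline{u_a})$ is the restriction of $\partial_sG_{W,u_a}$ to the diagonal. The covariant derivative of this kernel in its second variable is $\partial_sG_{W,D_2u_a}$, plus a term of modulus at most $|W|\otimes|u|^3$. The squared spacetime $L^2$ norm of this last term is at most
\[
\sup_{t,s}\mu_W\iint|u|^6\dd x\dd t\lesssim\alpha_0,
\]
because $\mu_W\le2\|W\|_2\|DW\|_2\lesssim1$. Apply the one dimensional inequality $\sup|f|^2\le2\int|f||Df|$ in the second variable, and average over $\omega$. We obtain
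\begin{equation}\label{beta}
\beta_1\lesssim X_1^{1/2}(X_2+\alpha_0)^{1/2}.
\end{equation}
Since $\|g_0\|_{L^2_{t,x}}\le\delta^2$, interpolation gives $\beta_0\lesssim\delta^2\beta_1^{1/2}$ and $\alpha_0\lesssim\delta^2\beta_0^{1/2}$. Together with \eqref{alpha} and \eqref{beta}, this yields
\begin{equation}\label{small}
\alpha_1+\alpha_2+\beta_1\lesssim\Xi,\qquad\alpha_0+\beta_0\lesssim\delta^2\,\Xi .
\end{equation}

\smallskip
\noindent\textit{Step 2: the Morawetz identity.}
If $\cS v=f$, then
\begin{align*}
\partial_t|v|^2+2\partial_kj^v_k&=q^v:=2\re(\overline vf),\\
\partial_tj^v_k+\partial_l\bigl(2\re(\overline{D_lv}D_kv)-\tfrac12\partial_l\partial_k|v|^2\bigr)&=p^v_k:=\im\bigl(\overline fD_kv+\overline vD_kf+\overline v[\cS,D_k]v\bigr).
\end{align*}
Fix $\omega$, and let $\pi_v(s)=\int j_1^v\dd x_2$. Apart from the terms containing $p$ and $q$, the time derivative of
\[
\iint\sgn(s-s')\bigl(\pi_v(s)\mu_w(s')-\mu_v(s)\pi_w(s')\bigr)\dd s\dd s'
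\]
equals
\[
4\int\Bigl(\mu_w\|\partial_sv\|_H^2+\mu_v\|\partial_sw\|_H^2-2\pi_v\pi_w+\tfrac12\mu_v'\mu_w'\Bigr)\dd s=4\int\|\partial_sG_{v,w}\|^2\dd s .
\]
Let $\nu(x)=x/|x|$. Since $\int_{\mathbb S^1}\omega\sgn(\omega\cdot x)\dd\omega=4\nu(x)$, averaging gives
\begin{equation}\label{mor}
\begin{aligned}
X(v,w)\lesssim{}&\sup_I\|w\|_2^2\|v\|_2\|Dv\|_2+\Bigl|\iint p_k^v\,(\nu_k*|w|^2)\Bigr|\\
&+\Bigl|\iint q^v\,(\nu_k*j_k^w)\Bigr|+(v\leftrightarrow w).
\end{aligned}
\end{equation}
We apply this with $v$ and $w$ equal to $u_b$ or to the vector $Du_b$. In the latter case all densities are summed over the two components.

The weights $m$ appearing in \eqref{mor} are bounded functions, and they are bounded multipliers on $\dot H^{1/2}$. Indeed $\int|\nu(x)-\nu(y)|^2|x-y|^{-3}\dd y\lesssim|x|^{-1}$, so $\nu$ and its translates are such multipliers by Hardy's inequality, while $|w|^2$ and $j^w$ are bounded in $L^1$. Hence
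\begin{equation}\label{dual}
\Bigl|\iint m\,g_i\,\partial g_j\Bigr|\lesssim(\alpha_i\alpha_j)^{1/2}.
\end{equation}
For $m=\nu*|w|^2$, the Hardy--Littlewood--Sobolev inequality also gives $\|\nabla m\|_4\lesssim\|w\|_{8/3}^2\lesssim1$.

\smallskip
\noindent\textit{Step 3: the error terms.}
For $v=u_b$ we have $q^v=0$, and by \eqref{comm} the density $p^v$ is a combination of terms $g_0\partial g_0$. For $W=D_ju_b$, \eqref{comm} gives
\begin{equation}\label{SW}
\cS W=i|u_b|^2W+f',
\end{equation}
where $f'$ is a combination of terms $u\,\partial g_0$. So $q^W$ is a combination of terms $g_1\partial g_0$.

We claim that $p^{Du_b}$ is a combination of
\begin{equation}\label{list}
g_2\partial g_0,\quad g_0\partial g_2,\quad\partial g_0\,\partial g_1,\quad g_0\partial^2g_1,\quad g_1\partial^2g_0,\quad O(|u|^5|Du|).
\end{equation}
The potential in \eqref{SW} contributes $|W|^2\partial_k|u_b|^2$. The term $\overline{f'}DW$ has the form $(\partial g_1-g_2)\partial g_0$, and $\overline WDf'$ has the form $g_2\partial g_0+g_1\partial^2g_0$. By \eqref{comm}, the commutator contributes terms $\im(\overline{\theta_j}\partial_k\theta_j)$, summed over $j$, where $\theta_j=\overline{u_a}D_ju_b$. Let $g=\overline{u_a}u_b$ and $h=\overline{u_a}D_jD_ju_b$. Then
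\begin{equation}\label{ident}
2\im(\overline{\theta_j}\partial_k\theta_j)=|u_a|^2\Delta j_k^{u_b}-j_k^{u_a}\Delta|u_b|^2-\im(\overline h\partial_kg+\overline g\partial_kh)+O(|u|^5|Du|).
\end{equation}
To see this, write the left side as $2|u_a|^2\im(\overline{D_ju_b}D_kD_ju_b)-2j_k^{u_a}|Du_b|^2$. Then expand $\Delta(\overline{u_b}D_ku_b)$ and $\Delta|u_b|^2$ by the Leibniz rule. Reordering covariant derivatives produces the last term of \eqref{ident}. Since $h$ has the form $\partial g_1-g_2$, the claim follows.

Now integrate the terms \eqref{list} against $m=\nu*|w|^2$. The first two are $O((\alpha_0\alpha_2)^{1/2})$ by \eqref{dual}, and the third is $O((\beta_0\beta_1)^{1/2})$. For the fourth and fifth we integrate by parts once and use $\nabla m\in L^4$. They are bounded by a constant times
\[
(\beta_0\beta_1)^{1/2}+(\alpha_0\beta_1)^{1/2}+(\alpha_1\beta_0)^{1/2}.
\]
The last is $O((\alpha_0\alpha_1)^{1/2})$ by H\"older's inequality. By \eqref{small} and \eqref{dual}, all the error integrals in \eqref{mor} are therefore $O(\delta\Xi)$. Thus $X_1\lesssim1+\delta\Xi$ and $X_2\lesssim n^3+\delta\Xi$. For small $\delta$ we conclude that
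\begin{equation}\label{X2}
\Xi\lesssim1,\qquad X_2\lesssim n^3+\delta .
\end{equation}

\smallskip
\noindent\textit{Step 4: the energy estimates.}
Fix $t_0\in I$ and let $\eta=\|D^2u(t_0)\|_2$. Then $\|Du(t_0)\|_2^2\lesssim\eta$. Integrating $q^W$ and using \eqref{dual} with $m=1$, we get
\[
n^2\lesssim\eta+(\alpha_0\alpha_1)^{1/2}\lesssim\eta+\delta .
\]
By \eqref{comm} and \eqref{SW}, $\cS D_lW-i|u_b|^2D_lW$ is a combination of terms $u\,\partial g_1$ and $W'\partial g_0$, where $W'$ is a component of $Du$. Multiplying the former by $\overline{D_lW}$ gives $(\partial g_1-g_2)\partial g_1$. For the latter we use the identity
\begin{align*}
\overline{D_lW}\,W'\partial_k(\overline{u_a}u_c)={}&\partial_l(\overline Wu_c)\,W'\overline{D_ku_a}+\partial_l(\overline WD_ku_c)\,W'\overline{u_a}\\
&-\overline WW'\,\partial_k(\overline{u_a}D_lu_c)+O(|u|^4|Du|^2).
\end{align*}
Its terms have the forms $g_2\partial g_1$, $g_1\partial g_2$ and $O(|u|^4|Du|^2)$. So the oscillation of $\|D^2u\|_2^2$ on $I$ is at most a constant times
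\[
\beta_1+(\alpha_1\alpha_2)^{1/2}+(\alpha_0\alpha_2)^{1/2}\lesssim(X_2+\alpha_0)^{1/2}\lesssim n^{3/2}+\delta^{1/2},
\]
by \eqref{alpha}--\eqref{small} and \eqref{X2}. Hence $1\lesssim\eta^2+(\eta+\delta)^{3/4}+\delta^{1/2}$. For small $\delta$ this forces $\eta\gtrsim1$.
\end{proof}

\subsection{The second moment}

\begin{corollary}\label{cor:J2}
Let $\phi$ be a regular solution with $\nabla\phi\in L^4([0,\infty)\times\RR^2)$. Then
\[
\sup_{t\ge0}\|J^2u(t)\|_2\le C\||x|^2\nabla\phi_0\|_2,
\]
where $C$ depends only on upper bounds for $\|\nabla\phi_0\|_2$ and $\|\nabla\phi\|_{L^4_{t,x}}$. Moreover $\sup_{t\ge1}\|J^2\zeta(t)\|_2<\infty$.
\end{corollary}

\begin{proof}
For $\tau=-1/t$ and $y=x/t$, define
\[
u^*(\tau,y)=te^{-i|x|^2/4t}u(t,x),\qquad A^*_j=tA_j,\qquad A_0^*=t^2A_0+tx\cdot A .
\]
A direct computation gives
\begin{gather*}
D^*u^*=\tfrac t{2i}e^{-i|x|^2/4t}Ju,\qquad \cS^*u^*=t^3e^{-i|x|^2/4t}\cS u,\\
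F^*_{12}=t^2F_{12},\qquad F^*_{0k}=t^3F_{0k}-t^2\varepsilon_{kl}x_lF_{12},\qquad j^{u^*_\pm}=t^3j^{u_\pm}-\tfrac12t^2x|u_\pm|^2 .
\end{gather*}
Hence $(u^*,A^*)$ solves \eqref{CS}. The transformation preserves the $L^2_x$ and $L^4_{t,x}$ norms, and $\|(D^*)^2u^*\|_2=\frac14\|J^2u\|_2$. Split any compact subinterval of $(-\infty,0)$ into at most $1+\delta^{-4}\|u\|^4_{L^4_{t,x}}$ pieces to which Proposition~\ref{prop:H2} applies. This gives $\|J^2u(t)\|_2\le C\|J^2u(t_0)\|_2$, and we let $t_0\to0$.

By \eqref{GN}, we now have $\|u\|_\infty\lesssim t^{-1}$ and $\|Ju\|_4\lesssim t^{-1/2}$. Put $\Theta=1+\|J^2\zeta\|_2$. Since $\|\zeta\|_2$ is bounded, \eqref{GN} gives $\|\zeta\|_\infty\lesssim t^{-1}\Theta$ and $\|J\zeta\|_4\lesssim t^{-1/2}\Theta$. By \eqref{zeta}, $\cS J^2\zeta$ is a sum of cubic forms in $(u,u,\zeta)$ with two $J$'s distributed among the factors. So $\|\cS J^2\zeta\|_2\lesssim t^{-2}\Theta$, and Gronwall's inequality on $[1,\infty)$ bounds $\Theta$.
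\end{proof}

\section{Proofs of the main results}\label{sec:6}

\subsection{Optimal decay}

Let $\phi$ be regular and nonconstant, with small energy. Estimate \eqref{Uinfty} with $\kappa=0$ is \eqref{decay1}. With $\kappa=\epsilon_0/\|\phi_0-Q\|_2$, it bounds $\|Q\times\phi(t)\|_\infty$ by the right side of \eqref{decay2}. If $\|Q\times\phi(t)\|_\infty\ge1$, then \eqref{decay2} is trivial. Otherwise $Q\cdot\phi(t)$ never vanishes, so it is positive, and $|\phi-Q|\le\sqrt2\,|Q\times\phi|$. Lemma~\ref{lem:approx} and Theorem~\ref{thm:BIKT} extend both bounds to general data. This proves Theorem~\ref{thm:main}(i).

For Theorem~\ref{thm:large}, $t^{-1}$ decay implies the $L^4$ bound because $\|u\|_4^4\le\|u\|_\infty^2\|u\|_2^2$. Conversely, Corollary~\ref{cor:J2} and \eqref{GN} give \eqref{decay3} and $\|\zeta\|_\infty=O(t^{-1})$. As above, it follows that $\|\phi-Q\|_\infty=O(t^{-1})$.

\subsection{The stereographic coordinate}

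When $\phi$ takes values in the open hemisphere centered at $Q$, write
\begin{equation}\label{chart}
\phi=\frac{(1-|z|^2)Q+2\iota z}{1+|z|^2},\qquad\text{so that}\qquad(i\partial_t+\Delta)z=N:=\frac{2\overline z\,\partial_kz\,\partial_kz}{1+|z|^2}.
\end{equation}
In the \emph{chart frame}, $e$ is the normalized derivative of $\phi$ with respect to $\re z$. In this frame,
\begin{equation}\label{frame}
z=-i\Gamma\zeta,\quad\nabla z=\Gamma\psi,\quad A_j=-\Gamma\re(\overline\zeta\psi_j),\quad\Gamma=\frac{1+|z|^2}2=\frac1{1+\sqrt{1-|\zeta|^2}} .
\end{equation}
The flat Galilean field is $J^0=x+2it\nabla=e^{it\Delta}xe^{-it\Delta}=J+2tA$, where $A=(A_1,A_2)$.

Define the unitary operator
\[
\cT_th(y)=2it\,e^{-it|y|^2}h(2ty)=\mathcal F\bigl[e^{i|x|^2/4t}e^{-it\Delta}h\bigr](y).
\]
It satisfies $\|\nabla\cT_th\|_2=\|J^0h\|_2$. With $Z=\cT_tz$ and $Y=\cT_t\nabla z$,
\begin{equation}\label{TN}
\cT_tN=\frac1{2t^2}\,\frac{\overline Z\,Y_kY_k}{1+|Z|^2/4t^2}.
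\end{equation}
Let $\WW=\mathcal FL^1$ be the Wiener algebra, with $\|\widehat f\|_\WW=\|f\|_1$. Then $\|\cT_th\|_\WW=\|e^{-it\Delta}h\|_1$.

\subsection{Bounds for the profile}

In this subsection and the next, $U=(u_+,u_-,\zeta)$. Constants depend on an upper bound $K_0\ge1$ for $K$ in the setting of Theorem~\ref{thm:main}, and on $\phi$ in the setting of Theorem~\ref{thm:large}.

For regular solutions and $t\ge1$ we have
\begin{equation}\label{H}
\|U\|_2+\|JU\|_2+t\|U\|_\infty\lesssim K,
\end{equation}
and $JU=\sum_kW_k$, where \eqref{W1} and \eqref{W2} hold with $R\simeq1$ and $\sum_ka_k\lesssim K$. For small energy this is Proposition~\ref{prop:decay}, with $\kappa=\epsilon_0/K_0$ and $R$ a large multiple of $K_0$. For large energy it follows from Corollary~\ref{cor:J2}, with $W_0=JU$ and the other pieces zero.

Let $t_*=\max\{1,C_1K\}$, with $C_1$ large. For $t\ge t_*$ we have $\|U\|_\infty\le\frac12$, and we use the chart frame.

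\begin{lemma}\label{lem:profile}
Let $F=e^{-it\Delta}U$ and $c_l=2^{-l}K+\sum_k2^{-|k-l|}a_k$. For $t\ge t_*$ and $l\ge0$,
\begin{equation}\label{prof}
\||x|F(t)\|_{L^2(2^l\le|x|\le2^{l+1})}\lesssim c_l .
\end{equation}
For $t\ge1$ and $\lambda\ge1$,
\begin{equation}\label{tight}
\int_{|x|\ge2\lambda t}|\nabla\phi(t)|^2\dd x\le\int_{|x|\ge\lambda}|\nabla\phi(1)|^2\dd x+C\lambda^{-1}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{frame} and \eqref{leib}, $|A|\lesssim|U|^2$ and $t|\nabla A|\lesssim|U||JU|$. Then \eqref{H} gives $\|tA\|_\infty\lesssim1$, so \eqref{W1} and \eqref{W2} hold with $J^0$ in place of $J$. It also gives, for $P=2tAU$,
\[
\|J^0P\|_2\lesssim\|tA\|_\infty\|J^0U\|_2+t^2\|\nabla A\|_2\|U\|_\infty\lesssim K .
\]
Now $xF=e^{-it\Delta}(P+\sum_kW_k)$. On the annulus in \eqref{prof}, the $L^2$ norm of $e^{-it\Delta}P$ is $O(2^{-l}K)$. That of $e^{-it\Delta}W_k$ is $O(2^{k-l}a_k)$ by \eqref{W1}. It is also $O(2^{l-k}a_k)$, by \eqref{W2} with $\varphi=e^{it\Delta}\varphi_0$ and $\varphi_0$ supported in $|x|\le2^{l+2}$. This proves \eqref{prof}.

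For \eqref{tight}, let $\vartheta=1-\chi(\cdot/\lambda)$. Since $\re(\overline uJu)=x|u|^2-2tj^u$,
\[
\frac{\mathrm d}{\mathrm dt}\int\vartheta(x/t)|u|^2\dd x=-t^{-2}\int(\nabla\vartheta)(x/t)\cdot\re(\overline uJu)\dd x=O(\lambda^{-1}t^{-2}).\qedhere
\]
\end{proof}

For the approximating data of Lemma~\ref{lem:approx}, the sequences $(a_k)$ converge in $\ell^1$, and the solutions converge in $C_tH^1$. Hence \eqref{prof}, \eqref{tight} and the $L^2$ and $L^\infty$ bounds in \eqref{H} hold for every solution with $K<\infty$ in Theorem~\ref{thm:main}. So does the Duhamel form of \eqref{chart} on $[t_*,\infty)$, since $N$ converges in $L^2$. Only these facts are used in the next subsection.

\subsection{Scattering and pointwise asymptotics}

By \eqref{prof} and Cauchy--Schwarz, $\|F(t)\|_1\lesssim K$ for $t\ge t_*$. Moreover the $L^1$ and $L^2$ norms of $F(t)$ on $\{|x|\ge r\}$ tend to zero as $r\to\infty$, uniformly in $t$.

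The function $|\zeta(2ty)|^2=|\cT_t\zeta(y)|^2/4t^2$ has $\WW$ norm $O(K^2t^{-2})$, which is small if $C_1$ is large. Expanding $\Gamma$ in a power series in \eqref{frame}, we get
\begin{equation}\label{ZY}
\|Z\|_\WW+\|Y\|_\WW\lesssim K,\qquad\|2Y-\cT_t\psi\|_{\WW\cap L^2}\lesssim K^3t^{-2}.
\end{equation}
By \eqref{TN}, it follows that $\|e^{-it\Delta}N\|_{L^1\cap L^2}\lesssim K^3t^{-2}$. Hence there is $g_+\in L^1\cap L^2$, of norm $\lesssim K$, with
\begin{equation}\label{duh}
2e^{-it\Delta}z(t)=g_++2i\int_t^\infty e^{-is\Delta}N(s)\dd s .
\end{equation}
The linear dispersive estimate gives
\[
\|2z-b\|_2\lesssim K^3t^{-1},\qquad\|2z-b\|_\infty\lesssim K^3t^{-2},\qquad\|b\|_\infty\lesssim Kt^{-1}.
\]
By \eqref{chart},
\begin{equation}\label{taylor}
\phi=Q+2\iota z-2|z|^2Q+O(|z|^3),\qquad Q\cdot\phi=1-2|z|^2+O(|z|^4).
\end{equation}
This proves the $L^2$ bound in (ii), estimate \eqref{asym1}, and the first bound of Corollary~\ref{cor}, for $t\ge t_*$. If $1\le t<t_*$, then $K\simeq t\simeq1$ and these three bounds are trivial.

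We turn to the gradient. By \eqref{tight}, the family $\cT_t\psi(t)$, $t\ge t_*$, has uniformly small $L^2$ tails. By \eqref{prof}, so does its inverse Fourier transform. It is therefore precompact in $L^2$. By \eqref{ZY} and \eqref{duh}, its only possible limit point as $t\to\infty$ is $\widehat{\nabla g_+}$. So $e^{-it\Delta}\psi\to\nabla g_+$ in $L^2$. The convergence also holds in $L^1$, because the $L^1$ tails are uniformly small. Together with \eqref{ZY}, this gives
\[
2e^{-it\Delta}\nabla z\to\nabla g_+\qquad\text{in }L^1\cap L^2 .
\]
In particular $\|\nabla g_+\|_{L^1\cap L^2}\lesssim K$. Since $\nabla\phi=2\iota\nabla z+O(|z||\nabla z|)$, the rest of (ii) follows.

We now know that $2Z\to\widehat g_+$ and $2Y\to iy\widehat g_+$ in $\WW$. By \eqref{TN},
\[
t^2\cT_tN\to-\tfrac1{16}\widehat h\quad\text{in }\WW,\qquad\text{where }\widehat h=|y|^2|\widehat g_+|^2\widehat g_+ .
\]
Equivalently, $t^2e^{-it\Delta}N\to-h/16$ in $L^1$. Inserting this into \eqref{duh}, we find
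\[
2z=b-\frac i{8t}e^{it\Delta}h+o_{L^\infty}(t^{-2})=b-\frac{e^{i|x|^2/4t}}{16t^2}\,\widehat h\Bigl(\frac x{2t}\Bigr)+o_{L^\infty}(t^{-2}).
\]
With \eqref{taylor} this proves \eqref{asym2}, and hence the limit in Corollary~\ref{cor}. By (ii) and mass conservation, $\|g_+\|_2=\|\phi_0-Q\|_2$, so that limit vanishes only if $\phi_0\equiv Q$. This completes the proofs of Theorem~\ref{thm:main}, Corollary~\ref{cor} and Theorem~\ref{thm:large}.

\subsection{Sharpness of the weight}

We prove Theorem~\ref{thm:sharp}. The hypothesis means that $\sum_{k\ge1}4^km(2^k)^{-2}=\infty$. This remains true when $m$ is replaced by $\max\{m,\langle x\rangle\}$, so we may assume $m\ge\langle x\rangle$. Choose $d_k\ge0$ with
\[
\sum_kd_k=\infty,\qquad\sum_kd_k^2\,4^{-k}m(2^{k+1})^2<\infty .
\]
Fix a nonzero smooth function $\sigma\ge0$ supported in $1\le|x|\le2$, and let
\[
f=\sum_{k\ge1}d_k4^{-k}\sigma(2^{-k}x).
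\]
Then $m\partial^\alpha f\in L^2$ for every $\alpha$, while $f\ge0$ and $f\notin L^1$. Testing against wide Gaussians shows that $\widehat f$ is essentially unbounded in every neighborhood of $0$.

Let $\phi_0$ have stereographic coordinate $z_0=\eta e^{ix_1}f$, with $\eta>0$ small. By Theorem~\ref{thm:BIKT}, the solution stays small in $H^3$. So the chart is valid for all times, and $\|U\|_\infty\le\frac12$.

Consider first the regular solutions with data $\chi(x/n)z_0$. Proposition~\ref{prop:decay} with $\kappa=1$ gives $\|JU\|_2\lesssim1$. For $t\ge1$, \eqref{GN} and \eqref{frame} give $\|tAU\|_2\lesssim t\|U\|_6^3\lesssim1$. By \eqref{frame} and \eqref{leib}, it follows that $\|J^0z\|_2+\|J^0\nabla z\|_2\lesssim1$. These bounds are uniform in $n$. Hence, for the solution $\phi$, the functions $Z(t)$ and $Y(t)$ are bounded in $H^1$ for $t\ge1$.

By \eqref{TN} and Sobolev embedding, $\|\cT_tN\|_{W^{1,4/3}\cap L^2}\lesssim t^{-2}$. So $2e^{-it\Delta}z$ converges in $L^2$ to some $g_+$. We have $\mathcal Fe^{-it\Delta}N=e^{i\Delta/4t}\cT_tN$. The embedding $W^{1,4}\subset L^\infty$ and the $L^{4/3}\to L^4$ dispersive estimate give
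\[
\|\mathcal Fe^{-it\Delta}N\|_\infty\lesssim t^{1/2}\|\cT_tN\|_{W^{1,4/3}}\lesssim t^{-3/2}\qquad(t\ge1).
\]
For $t\le1$ the left side is bounded by $\|N\|_1\lesssim1$. By Duhamel's formula, $\widehat g_+-2\widehat z_0\in L^\infty$. Thus $\widehat g_+$ is essentially unbounded near $(1,0)$.

As $t\to\infty$, we have $2Z\to\widehat g_+$ and $2Y\to iy\widehat g_+$ weakly in $L^2$. Neither limit is bounded, so $\|Z(t)\|_\infty$ and $\|Y(t)\|_\infty$ both tend to infinity. These norms are comparable to $t\|\phi(t)-Q\|_\infty$ and $t\|\nabla\phi(t)\|_\infty$, respectively. This proves Theorem~\ref{thm:sharp}.\qed

\begin{thebibliography}{99}

\bibitem{BIKT} I.~Bejenaru, A.~D.~Ionescu, C.~E.~Kenig and D.~Tataru, \emph{Global Schr\"odinger maps in dimensions $d\ge2$: small data in the critical Sobolev spaces}, Ann. of Math. 173 (2011), 1443--1506.

\bibitem{BV} D.~Beltran and L.~Vega, \emph{Bilinear identities involving the $k$-plane transform and Fourier extension operators}, arXiv:1907.11456.

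\bibitem{Be} A.~Beurling, \emph{Construction and analysis of some convolution algebras}, Ann. Inst. Fourier 14 (1964), 1--32.

\bibitem{CH1} P.-H.~Chung and D.~Han, \emph{Large-data global criteria for two-dimensional critical-energy Schr\"odinger maps}, arXiv:2610.02721.

\bibitem{CH2} P.-H.~Chung and D.~Han, \emph{Nonscattering relative solitary waves below $4\pi$ for two-dimensional Schr\"odinger maps}, arXiv:2612.05966.

\bibitem{CCL} J.~Colliander, M.~Czubak and J.~Lee, \emph{Interaction Morawetz estimate for the magnetic Schr\"odinger equation and applications}, arXiv:1112.4452.

\bibitem{CGT} J.~Colliander, M.~Grillakis and N.~Tzirakis, \emph{Tensor products and correlation estimates with applications to nonlinear Schr\"odinger equations}, Comm. Pure Appl. Math. 62 (2009), 920--968.

\bibitem{DS} B.~Dodson and P.~Smith, \emph{A controlling norm for energy-critical Schr\"odinger maps}, arXiv:1302.3879.

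\bibitem{FKVZ} C.~Fan, R.~Killip, M.~Visan and Z.~Zhao, \emph{Dispersive decay for the mass-critical nonlinear Schr\"odinger equation}, arXiv:2403.09989.

\bibitem{HN} N.~Hayashi and P.~I.~Naumkin, \emph{Asymptotics for large time of solutions to the nonlinear Schr\"odinger and Hartree equations}, Amer. J. Math. 120 (1998), 369--389.

\bibitem{L} Z.~Li, \emph{Global Schr\"odinger map flows to K\"ahler manifolds with small data in critical Sobolev spaces: energy critical case}, J. Eur. Math. Soc. 25 (2023), 4879--4969.

\bibitem{LSZ} Z.~Li, X.~Sun and L.~Zhao, \emph{Optimal decay and pointwise asymptotics for two dimensional Schr\"odinger maps}, arXiv:2611.37064.

\bibitem{MPS} L.~Martina, O.~K.~Pashaev and G.~Soliani, \emph{Chern--Simons gauge field theory of two-dimensional ferromagnets}, arXiv:hep-th/9306055.

\bibitem{OP} S.-J.~Oh and F.~Pusateri, \emph{Decay and scattering for the Chern--Simons--Schr\"odinger equations}, arXiv:1311.2088.

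\bibitem{OT} T.~Ozawa and Y.~Tsutsumi, \emph{Space-time estimates for null gauge forms and nonlinear Schr\"odinger equations}, Differential Integral Equations 11 (1998), 201--222.

\bibitem{PV} F.~Planchon and L.~Vega, \emph{Bilinear virial identities and applications}, Ann. Sci. \'Ec. Norm. Sup\'er. 42 (2009), 261--290.

\bibitem{SU} R.~Schoen and K.~Uhlenbeck, \emph{Boundary regularity and the Dirichlet problem for harmonic maps}, J. Differential Geom. 18 (1983), 253--268.

\bibitem{S} P.~Smith, \emph{Conditional global regularity of Schr\"odinger maps: subthreshold dispersed energy}, Anal. PDE 6 (2013), 601--686.

\bibitem{W} X.~Wei, \emph{Non-scattering Schr\"odinger maps below the harmonic-map energy}, arXiv:2612.00980.

\end{thebibliography}

\end{document}
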